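\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}
\newtheorem{para}[equation]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}

\title{Monomial curves in six--space with decreasing Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct monomial curve singularities with decreasing Hilbert function in
every embedding dimension $e\geq 6$. To our knowledge, all earlier monomial
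examples have $e\geq 10$. Already for $e=6$, both the size of a drop and the
number of consecutive drops can be arbitrarily large.

The examples come from an exact formula. By filling in certain gaps of a
numerical semigroup with three generators, we add to its Hilbert function the
dual Hilbert functions of two arbitrarily prescribed Artinian monomial algebras
in three variables.

The embedding dimensions four and five remain open; we prove that they cannot
be reached by this construction.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\begin{para}
One of the first invariants attached to a curve singularity is the Hilbert
function $H(n)=\dim \m^n/\m^{n+1}$ of its local ring $(R,\m)$. It starts with
$H(0)=1$ and the embedding dimension $e=H(1)$, and for large $n$ it equals the
multiplicity. If $R$ is Cohen--Macaulay, it never exceeds the multiplicity. If
the tangent cone is Cohen--Macaulay too, it is non-decreasing.

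In general it need not be monotone. We say that $H$ \emph{decreases at level
$n$} if $H(n)<H(n-1)$, and that $H$ is \emph{decreasing} if this happens at some
level. Sally \cite{Sally} conjectured that this is impossible when the embedding
dimension is small enough. Monotonicity is classical for $e\leq 2$, see
\cite{Matlis}, and Elias \cite{Elias} proved it for equicharacteristic
one-dimensional Cohen--Macaulay rings with $e=3$. Reduced rings with decreasing
Hilbert function were found by Orecchia \cite{Orecchia} for $e\geq 5$, and by
Gupta and Roberts \cite{GR} for $e=4$.
\end{para}

\begin{para}
Much of the later work concerns \emph{monomial curves}, that is, the rings
$K[[t^s:s\in S]]$, where $K$ is a field and $S\subset\N$ is a numerical
semigroup. Here the known examples need many more generators. The first ones, due
to Herzog and Waldi \cite{HW} and to Eakin and Sathaye \cite{ES}, have $e=10$ and
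$e=12$ respectively. Since then, monotonicity has been proved for various
families, see e.g.\ \cite{AM,DDM,OT}, and new examples have been constructed,
including Gorenstein ones \cite{OST}. However, as far as we know, the value
$e=10$ has not been lowered since 1975. Thus the following problem remained open,
cf.\ \cite{DDM,OT}: \emph{can the Hilbert function of a monomial curve decrease
if $4\leq e\leq 9$?}

We answer it in four of these six dimensions. The resulting picture is the
following.

\vspace{3mm}
\begin{center}
\begin{tabular}{|c|l|l|}\hline
 & reduced curves & monomial curves\\ \hline
$e\leq 3$ & non-decreasing & non-decreasing\\
$e=4,5$ & can decrease & open\\
$6\leq e\leq 9$ & can decrease & can decrease (this article)\\
$e\geq 10$ & can decrease & can decrease\\ \hline
\end{tabular}
\end{center}
\end{para}

\begin{maintheorem}
Fix integers $e\geq 6$ and $k\geq e-4$. There exists a numerical semigroup of
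embedding dimension $e$ and multiplicity $108k^2+12k$ whose Hilbert function
satisfies
\[
H(n)-H(n-1)=
\begin{cases}
19k+1-5n & \text{for } 3k\leq n\leq 4k,\\
3n+1-13k & \text{for } 4k\leq n\leq 6k.
\end{cases}
\]
In particular, $H$ decreases at every level $n$ with
$(19k+1)/5<n<(13k-1)/3$, and at level $4k$ it drops by $k-1$.
\end{maintheorem}

For $e=6$ and $k=2$ the semigroup is
\[
\langle\, 456,\ 469,\ 481,\ 10911,\ 10985,\ 12029\,\rangle ,
\]
and its Hilbert function begins with
$1,\,6,\,15,\,27,\,42,\,54,\,63,\,\mathbf{67},\,\mathbf{66},\,68$.

\begin{para}
Let us describe the mechanism. We start from a semigroup $T$ with three
generators and no relation of small degree. In a long initial range its Hilbert
function grows by $n+1$ at level $n$. This semigroup has two pseudo-Frobenius
numbers, and below each of them its gaps form a reflected copy of a large piece of
$\N^3$. We fill in a finite part of each copy. Only its corners are new
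generators, and because of the reflection it contributes a Hilbert function
`read backwards', which eventually falls to zero.

A part with one corner can fall by about $n/2$ at level $n$, and a part with two
corners by about $3n/4$. Since $1/2+3/4>1$, three new generators are enough to
overcome the growth of $T$.

Two ingredients are classical: the description of three-generated semigroups due
to Herzog \cite{Herzog}, and the enlargement of a semigroup by adjoining gaps,
see e.g.\ \cite{RG}. As in the earlier examples, the drop is caused by generators
whose sums with small elements of the semigroup have unexpectedly large order.
What keeps the embedding dimension small here is that each new generator
carries a three-dimensional box of new elements.
\end{para}

\begin{para}
The article is organized as follows. In Section \ref{s:prel} we fix the notation,
introduce the dual Hilbert function of a staircase, and prove the needed
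properties of $T$. Section \ref{s:constr} contains the construction, the formula
for its Hilbert function (Theorem \ref{th:formula}), the proof of the Main
Theorem, and several examples. These two sections are self-contained. In Section
\ref{s:limits} we show that six is the smallest embedding dimension in which the
construction produces a decrease, and we formulate the remaining problems.
\end{para}

\section{Preliminaries. Hilbert functions and their duals}\label{s:prel}

\subsection{The Hilbert function of a numerical semigroup}\label{ss:hilb}
\cite{RG,DDM}

\begin{para}
A numerical semigroup is a submonoid $S$ of $\N=\{0,1,2,\ldots\}$ with finite
complement. Its smallest positive element is its multiplicity. Set
$M=S\setminus\{0\}$, let $nM$ be the set of sums of $n$ elements of $M$, and put
$0M=S$. The \emph{order} of $s\in S$ is
\[
\ord_S(s)=\max\{n: s\in nM\}.
\]
If we fix any set of positive generators of $S$, then $\ord_S(s)$ is the maximal
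length of a \emph{factorization} of $s$, that is, of an expression of $s$ as a sum
of these generators.

In $R=K[[t^s:s\in S]]$ the monomials $t^s$ with $\ord_S(s)=n$ give a basis of
$\m^n/\m^{n+1}$. Hence, for any field $K$, the Hilbert function of $R$ is
\[
H_S(n)=\#\{s\in S:\ord_S(s)=n\}.
\]
The embedding dimension $H_S(1)$ is the number of minimal generators of $S$.
\end{para}

\subsection{Staircases}\label{ss:stair}

\begin{para}
We order $\Z^3$ coordinatewise, and we write $\one=(1,1,1)$ and
$|\gamma|=\gamma_1+\gamma_2+\gamma_3$ (also when some coordinates are negative).
A \emph{staircase} is a finite set $Q\subset\N^3$ such that $\sigma\in Q$ and
$0\leq\kappa\leq\sigma$ imply $\kappa\in Q$. In other words, $Q$ is the monomial
basis of an Artinian monomial quotient of $K[x_1,x_2,x_3]$. The maximal elements
of $Q$ are its \emph{corners}. We also use the abbreviations
$x_+=\max\{x,0\}$ and $[a]=1+t+\cdots+t^{a-1}$.
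\end{para}

\begin{definition}\label{def:dual}
The \emph{coheight} of $\kappa\in Q$ is
\[
d_Q(\kappa)=\max\{\,|\sigma-\kappa| :\sigma \text{ is a corner of } Q,\
\sigma\geq\kappa\,\}.
\]
The \emph{dual Hilbert function} of $Q$ is
$h^\circ_Q(n)=\#\{\kappa\in Q: d_Q(\kappa)=n\}$, and we set
$P^\circ_Q(t)=\sum_n h^\circ_Q(n)t^n$.
\end{definition}

Thus $h^\circ_Q(0)$ is the number of corners. If all the corners have the same
degree $D$, then $d_Q(\kappa)=D-|\kappa|$, and $h_Q^\circ$ is the usual Hilbert
function of $Q$ in reversed order.

\begin{example}\label{ex:boxes}
(a) If $Q$ has the single corner $(a-1,b-1,c-1)$, then $P^\circ_Q=[a][b][c]$.

(b) Let $Q$ have the two corners
\[
(3k-1,\,3k-1,\,k-1)\quad\text{and}\quad(2k-1,\,2k-1,\,3k-1),
\]
both of degree $7k-3$. The points of $Q$ with $\kappa_3<k$ form a
$3k\times 3k\times k$ box whose largest point is the first corner. The remaining
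points form a cube of side $2k$ whose largest point is the second corner. Hence
$P^\circ_Q=[3k]^2[k]+[2k]^3$.
\end{example}

\subsection{The base semigroup}\label{ss:base}

\begin{para}
Fix an even integer $L\geq 2$ and set
\[
g_1=3L^2+2L,\qquad g_2=3L^2+3L+1,\qquad g_3=3L^2+4L+1 .
\]
Since $g_2-g_1=L+1$ and $g_3-g_2=L$ are coprime, $T=\langle g_1,g_2,g_3\rangle$
is a numerical semigroup. For $\gamma\in\Z^3$ we write
$g(\gamma)=\sum_j\gamma_jg_j$.
\end{para}

\begin{lemma}\label{lem:free}
$H_T(n)=\binom{n+2}{2}$ for $0\leq n\leq 3L/2$.
\end{lemma}

\begin{proof}
Take $\alpha\in\N^3$ with $|\alpha|=n\leq 3L/2$. Then
\[
g(\alpha)-ng_1=(L+1)\alpha_2+(2L+1)\alpha_3\leq n(2L+1)<g_1 .
\]
Therefore $g(\alpha)<(n+1)g_1$, and $\ord_T g(\alpha)=n$. The displayed number
determines $\alpha_2$ modulo $2L+1$. Since $\alpha_2\leq 2L$, it determines
$\alpha_2$, and then $\alpha$. Hence the elements of order $n$ correspond
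bijectively to the vectors $\alpha\in\N^3$ with $|\alpha|=n$.
\end{proof}

\begin{para}\label{par:PF} {\bf Two distinguished gaps.}
Consider the matrices
\[
R^1=\begin{pmatrix} 0& L& 2L+1\\ 2L+1& 0& L+1\\ L+1& 2L+1& 0\end{pmatrix},
\qquad
R^2=\begin{pmatrix} 0& 2L+1& L\\ L& 0& 2L+1\\ 2L+1& L+1& 0\end{pmatrix},
\]
and denote the $j$-th row of $R^i$ by $r^i_j$. Each row and each column has one
entry $0$, one entry $2L+1$, and one entry equal to $L$ or $L+1$. Put
\[
u=(2L+1,-L,-L),\qquad v=(L+1,L+1,-2L-1).
\]
The cross product $u\times v$ is the primitive vector $(g_1,g_2,g_3)$. Hence $u$
and $v$ form a basis of the lattice $\ker (g:\Z^3\to\Z)$. Moreover,
\[
u=r^1_2-r^1_1=r^2_3-r^2_1,\qquad v=r^1_3-r^1_1=r^2_3-r^2_2 .
\]
Thus, for each $i$, the differences of the rows of $R^i$ generate $\ker g$. In
particular, the integers
\begin{equation}\label{eq:f}
f_i=g(r^i_j-\one)\qquad (i=1,2)
\end{equation}
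do not depend on $j$. They are different, since
$f_1-f_2=g(r^1_3-r^2_3)=L(L+1)$.

The next lemma shows that they are pseudo-Frobenius numbers of $T$, and it
describes $T$ near them. It can also be deduced from the structure theorem of
\cite{Herzog}; we give a direct proof.
\end{para}

\begin{lemma}\label{lem:local}
Let $i\in\{1,2\}$ and $\gamma\in\Z^3$.

(a) If $\gamma\leq 0$, then $f_i+g(\gamma)\notin T$.

(b) If $\gamma\not\leq 0$ and all the coordinates of $\gamma$ are at least $1-L$,
then $f_i+g(\gamma)\in T$ and
\[
\ord_T\,(f_i+g(\gamma))\geq 3L-2+|\gamma| .
\]
\end{lemma}

\begin{proof}
(a) It is enough to show that $f_i\notin T$. Assume that $f_i=g(\alpha)$ with
$\alpha\in\N^3$. By \ref{par:PF} there are integers $c_1,c_2,c_3$ with
\[
\alpha+\one=c_1r^i_1+c_2r^i_2+c_3r^i_3,\qquad c_1+c_2+c_3=1 .
\]
The $j$-th coordinate of the right hand side is a combination, with positive
coefficients, of the two numbers $c_{j'}$ with $j'\neq j$. All these coordinates
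are positive, so no two of the $c_j$ are non-positive. Since their sum is $1$,
exactly one of them, say $c_p$, is non-positive, and $c_p\leq -c_q<0$ for both
indices $q\neq p$.

Consider the column in which $r^i_p$ has the entry $2L+1$, and let $q$ be the row
of the other non-zero entry of this column. The corresponding coordinate of
$\alpha+\one$ is at most
\[
(2L+1)c_p+(L+1)c_q\leq -Lc_q<0,
\]
a contradiction.

(b) Choose $j$ with $\gamma_j\geq 1$. The $j$-th coordinate of $r^i_j$ is zero,
and the other two are at least $L$. Hence $r^i_j-\one+\gamma\in\N^3$. By
(\ref{eq:f}) this vector is a factorization of $f_i+g(\gamma)$. Since
$|r^i_j|\geq 3L+1$, its length is at least $3L-2+|\gamma|$.
\end{proof}

\section{The construction and its Hilbert function}\label{s:constr}

\subsection{The semigroup associated with a pair of staircases}\label{ss:pair}

\begin{para}\label{par:S}
Let $Q_1$ and $Q_2$ be arbitrary staircases. Choose an even integer $L\geq 2$
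such that
\begin{equation}\label{eq:small}
Q_1\cup Q_2\subset[0,\,L/2-1]^3,
\end{equation}
and take $T$, $f_1$, $f_2$ as in \ref{ss:base}. Define
\[
Y=\{f_i-g(\sigma): i\in\{1,2\},\ \sigma\text{ is a corner of }Q_i\},
\]
and let $S=S_L(Q_1,Q_2)$ be the monoid generated by $g_1,g_2,g_3$ and $Y$.
\end{para}

\begin{lemma}\label{lem:two}
For any $y,y'\in Y$ (possibly equal) one has $y+y'\in T$ and
$\ord_T(y+y')>2$. In particular $y>g_1$, and $S$ is a numerical semigroup of
multiplicity $g_1$.
\end{lemma}

\begin{proof}
Write $y=f_i-g(\sigma)$ and $y'=f_{i'}-g(\sigma')$. By (\ref{eq:f}),
\[
y+y'=g(\beta),\qquad\text{where}\quad
\beta=r^i_1+r^{i'}_2-(\one+\sigma)-(\one+\sigma').
\]
The rows $r^i_1$ and $r^{i'}_2$ have their zero entries in different positions,
so every coordinate of their sum is at least $L$. By (\ref{eq:small}) we get
$\beta\geq 0$ and $|\beta|\geq 2(3L+1)-3L>2$. Taking $y'=y$ gives $2y>2g_1$.
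\end{proof}

\begin{theorem}\label{th:formula}
For every $n\geq 0$ one has
\begin{equation}\label{eq:formula}
H_S(n)=H_T(n)+h^\circ_{Q_1}(n-1)+h^\circ_{Q_2}(n-1).
\end{equation}
In particular, the embedding dimension of $S$ is three plus the total number of
corners of $Q_1$ and $Q_2$.
\end{theorem}

\begin{proof}
Consider the numbers $f_i-g(\kappa)$, where $i\in\{1,2\}$ and $\kappa\in Q_i$.
They belong to $S$: if $\sigma\geq\kappa$ is a corner of $Q_i$, then
\begin{equation}\label{eq:fact}
f_i-g(\kappa)=(f_i-g(\sigma))+g(\sigma-\kappa)
\end{equation}
is a factorization of length $1+|\sigma-\kappa|$. By Lemma \ref{lem:local}(a) they
do not belong to $T$.

They are also pairwise different. Indeed, assume that
$f_i-g(\kappa)=f_{i'}-g(\kappa')$. Then $f_i+g(\kappa'-\kappa)=f_{i'}\notin T$, so
(\ref{eq:small}) and Lemma \ref{lem:local}(b) imply $\kappa'\leq\kappa$. By
symmetry $\kappa'=\kappa$. Then $f_i=f_{i'}$, that is, $i=i'$.

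Now take any $s\in S$, and fix a factorization of $s$ of maximal length in the
generators $g_1,g_2,g_3$ and $Y$. It has at most one summand from $Y$, since by
Lemma \ref{lem:two} any two such summands could be replaced by more than two of
the $g_j$.

Suppose that it has exactly one. Then it reads $s=(f_i-g(\sigma))+g(\alpha)$,
where $\sigma$ is a corner of $Q_i$ and $\alpha\in\N^3$, and its length is
$1+|\alpha|$. We claim that $\alpha\leq\sigma$. If not, Lemma \ref{lem:local}(b)
applies to $\gamma=\alpha-\sigma$. Since $|\sigma|\leq 3L/2-3$, it gives $s\in T$
and
\[
\ord_T(s)\geq 3L-2-|\sigma|+|\alpha|>1+|\alpha| ,
\]
which contradicts maximality. Hence $\alpha\leq\sigma$, and our factorization has
the form (\ref{eq:fact}) with $\kappa=\sigma-\alpha\in Q_i$. In particular
$s\notin T$.

Consequently, if $s\in T$, then a factorization of maximal length has no summand
from $Y$, and $\ord_S(s)=\ord_T(s)$. If $s\notin T$, then $s=f_i-g(\kappa)$ for a
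unique pair $(i,\kappa)$, and a factorization of maximal length is one of the
factorizations (\ref{eq:fact}) of this pair. Therefore
$\ord_S(s)=1+d_{Q_i}(\kappa)$. Counting the elements of order $n$ gives
(\ref{eq:formula}). The last statement is the case $n=1$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{ss:proof}

\begin{para}\label{par:six} {\bf The case $e=6$.}
Fix $k\geq 2$. Let $Q_1$ be the cube with corner $(2k-1,2k-1,2k-1)$, and let $Q_2$
be the staircase of Example \ref{ex:boxes}(b). Then (\ref{eq:small}) holds with
$L=6k$. By Lemma \ref{lem:two} and Theorem \ref{th:formula}, the semigroup
$S=S_{6k}(Q_1,Q_2)$ has multiplicity $108k^2+12k$ and embedding dimension six.

By Example \ref{ex:boxes},
\begin{align*}
(1-t)^3\,(P^\circ_{Q_1}+P^\circ_{Q_2})
&=2(1-t^{2k})^3+(1-t^{3k})^2(1-t^k)\\
&=3-t^k-6t^{2k}-2t^{3k}+8t^{4k}-t^{6k}-t^{7k}.
\end{align*}
The contribution of the two staircases to $H_S(n)-H_S(n-1)$ is the coefficient of
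$t^n$ in $t(1-t)(P^\circ_{Q_1}+P^\circ_{Q_2})$. The coefficient of $t^n$ in
$t^{a+1}/(1-t)^2$ is $(n-a)_+$. By Lemma \ref{lem:free}, the contribution of $T$
is $n+1$ whenever $1\leq n\leq 9k$. Hence in this range
\begin{equation}\label{eq:diff}
\begin{split}
H_S(n)-H_S(n-1)={}&4n+1-(n-k)_+-6(n-2k)_+-2(n-3k)_+\\
&+8(n-4k)_+-(n-6k)_+-(n-7k)_+ .
\end{split}
\end{equation}
This equals $19k+1-5n$ for $3k\leq n\leq 4k$, and $3n+1-13k$ for
$4k\leq n\leq 6k$.
\end{para}

\begin{para} {\bf The case $e\geq 7$.}
Set $r=e-7$, so that $0\leq r\leq k-3$. We keep $L$ and $Q_2$, and we replace
$Q_1$ by the staircase
\[
Q_1'=Q_1\cup\{(2k,a,b): a,b\in\N,\ a+b\leq r\}.
\]
It still satisfies (\ref{eq:small}). Its corners are the corner of $Q_1$ and the
$r+1$ points $(2k,a,r-a)$. Thus $S_{6k}(Q_1',Q_2)$ has embedding dimension
$6+r+1=e$, and its multiplicity is the same as before.

The new corners have degree $2k+r\leq 6k-3$, so the points of $Q_1$ keep their
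coheights. The new points have coheight at most $r$. By (\ref{eq:formula}), the
Hilbert function is unchanged for $n\geq r+2$. Since $r+2\leq 3k-1$, the values
computed in \ref{par:six} for $3k\leq n\leq 6k$ remain valid. This completes the
proof of the Main Theorem. \qed
\end{para}

\subsection{Examples}\label{ss:examples}

\begin{example}\label{ex:first} {\bf The first member of the family.}
Take $e=6$ and $k=2$. Then $L=12$, $T=\langle 456,469,481\rangle$, $f_1=16247$ and
$f_2=16091$. The three new generators are
\[
f_1-g(3,3,3)=12029,\quad f_2-g(5,5,1)=10985,\quad f_2-g(3,3,5)=10911 .
\]
The terms of (\ref{eq:formula}) are the following.
\[
\begin{array}{c|rrrrrrrrrr}
n & 0&1&2&3&4&5&6&7&8&9\\ \hline
H_T(n) & 1&3&6&10&15&21&28&36&45&55\\
h^\circ_{Q_1}(n-1) & 0&1&3&6&10&12&12&10&6&3\\
h^\circ_{Q_2}(n-1) & 0&2&6&11&17&21&23&21&15&10\\ \hline
H_S(n) & 1&6&15&27&42&54&63&\mathbf{67}&\mathbf{66}&68
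\end{array}
\]
At level $8$ the base semigroup gains $9$, while the staircases lose $4$ and $6$.
\end{example}

\begin{example}\label{ex:low} {\bf Lower levels.}
With more corners the drop can occur earlier. In the next table we write the
corners as monomials, and $L$ is any even integer with $L\geq 8$. The Hilbert
functions follow from (\ref{eq:formula}) by counting the divisors of the corners
in each degree.
\[
\begin{array}{c|l|l|l}
e & \text{corners of } Q_1 & \text{corners of } Q_2 & H_S\\ \hline
7 & xyz & x^3yz,\ xy^3z,\ xyz^3 & 1,7,18,\mathbf{23},\mathbf{22},24,\ldots\\
8 & xy,\ z^2 & x^2y,\ y^2z,\ z^2x & 1,8,\mathbf{15},\mathbf{14},16,\ldots\\
10 & 1 & x^2,\ y^2,\ z^2,\ xy,\ yz,\ zx & 1,\mathbf{10},\mathbf{9},11,\ldots
\end{array}
\]
\end{example}

\section{The limits of the construction}\label{s:limits}

\subsection{The number of base generators}\label{ss:twogen}

\begin{para}
One might try to save a generator by starting from a base semigroup with two
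generators. The following elementary observation, valid for any numerical
semigroup, is an obstacle to this: no drop can occur at a level where two elements
suffice to pass from $nM$ to $(n+1)M$.
\end{para}

\begin{lemma}\label{lem:twogen}
Let $n\geq 1$ and $a,b\in M$. If $(n+1)M=(a+nM)\cup(b+nM)$, then
$H_S(n)\geq H_S(n-1)$.
\end{lemma}

\begin{proof}
For a cofinite set $E\subset\N$ put $\lambda(E)=\#(\N\setminus E)$. Then
$\lambda(a+E)=a+\lambda(E)$, and
$\lambda(E\cup E')+\lambda(E\cap E')=\lambda(E)+\lambda(E')$. Apply this to
$E=a+nM$ and $E'=b+nM$. Since $E\cap E'$ contains $a+b+(n-1)M$, we obtain
\[
\lambda((n+1)M)+\lambda((n-1)M)\geq 2\lambda(nM).
\]
This is the assertion, because $H_S(n)=\lambda((n+1)M)-\lambda(nM)$.
\end{proof}

\subsection{The number of corners}\label{ss:corners}

\begin{proposition}\label{prop:five}
If $S=S_L(Q_1,Q_2)$ has embedding dimension at most five, then $H_S$ is
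non-decreasing. (Here $Q_1$ or $Q_2$ may be empty.)
\end{proposition}

\begin{proof}
The elements of $S\setminus T$ have order at most $3L/2-2$. Hence $H_S(n)=H_T(n)$
for $n\geq 3L/2$, and $H_T$ is non-decreasing by the theorem of Elias
\cite{Elias} for embedding dimension three. By Lemma \ref{lem:free} and Theorem
\ref{th:formula}, it remains to show that the staircases, which have at most two
corners altogether, lose at most $n$ at level $n$.

Let $W\subset\N^2$ be finite, and let $w(j)$ be the number of its points with
coordinate sum $j-1$. Note that $w(j)\leq j_+$. Suppose that a part of a staircase
consists of the points $\sigma-\alpha$ with
$\alpha\in W\times\{0,\ldots,c-1\}$, and that $\sigma-\alpha$ has coheight
$|\alpha|$. Then this part contributes $w(n)-w(n-c)$ to $H_S(n)-H_S(n-1)$, so it
loses at most $w(n-c)$. If the part is a box and $c$ is its longest side, then
$w\leq c$, and the loss is at most $\min\{c,(n-c)_+\}\leq n/2$. This settles the
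case when each staircase has at most one corner.

Assume now that one staircase has two corners $\sigma$ and $\sigma'$, and the other
is empty. One of the two corners is larger than the other in exactly one
coordinate. So we may assume that $\sigma'_3>\sigma_3$, $\sigma'_1\leq\sigma_1$ and
$\sigma'_2\leq\sigma_2$. Set $c=\sigma_3+1$ and $c'=\sigma_3'+1$.

If $|\sigma|\geq|\sigma'|$, then the points below $\sigma$ and the remaining points
form two boxes of the above kind, and the total loss is at most $n$.

If $|\sigma|<|\sigma'|$, then the points below $\sigma'$ form such a box, which
loses at most $(n-c')_+$. The remaining points are of the form $\sigma-\alpha$ with
$\alpha\in W\times\{0,\ldots,c-1\}$, where every point of $W$ satisfies
$\alpha_1<\sigma_1-\sigma_1'$ or $\alpha_2<\sigma_2-\sigma_2'$. Therefore
\[
w\leq(\sigma_1-\sigma_1')+(\sigma_2-\sigma_2')<c'-c ,
\]
and the total loss is at most $(n-c')_++\min\{c'-c,\,(n-c)_+\}\leq n$.
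\end{proof}

\subsection{Open problems}\label{ss:problems}

\begin{para}
Proposition \ref{prop:five} concerns only the semigroups of \ref{par:S}. It does
not show that six is the smallest possible embedding dimension in general.
\end{para}

\begin{problem}
{\it Is the Hilbert function of every numerical semigroup of embedding dimension
four or five non-decreasing?}
\end{problem}

\begin{problem}
{\it Fix $e$. Is there a constant $c_e>0$ such that $H_S(n')\geq c_eH_S(n)$ for
all $n'\geq n$ and all numerical semigroups $S$ of embedding dimension $e$?
(By the Main Theorem, for $e\geq 6$ the differences $H_S(n)-H_S(n')$ are
unbounded.)}
\end{problem}

\end{document}
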